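\documentclass{amsart}

\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{claim}[thm]{Claim}
\newtheorem{exmp}[thm]{Example}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\co}{\operatorname{co}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Sharp Brunn-Minkowski bounds and stability with few translates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, up to a constant factor, how many translates are needed in the Brunn-Minkowski inequality and in its linear stability for equal sets. For measurable $A,B\subset\R^n$ with $|B|=O(|A|)$, some set $S$ of $O(\eps^{-(n-1)/2})$ points of $B$ satisfies $|A+S|^{1/n}\ge |A|^{1/n}+(1-\eps)|B|^{1/n}$. This improves the exponent $(n+1)/2$ of Balister, Bollob\'as, Leader and Tiba to the optimal one. Moreover, if $\delta$ is small and $|\frac{A+S}{2}|\le(1+\delta)|A|$ for all $S\subset A$ of size at most $C_n\delta^{-(n-1)/2}$, then $|\co(A)\setminus A|\le C_n\delta|A|$. In particular, a set containing the midpoints of all but a proportion $\eta$ of its pairs is $O(\eta^{2/(n+3)})$-close to a convex set, and this exponent is optimal too.
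\end{abstract}

\maketitle

\section{Introduction}

Throughout, $n\ge2$, and the sets $A,B\subset\R^n$ in our main statements are measurable with finite positive volume. The sumset $A+B$ is the union of the translates $A+b$ with $b\in B$, and by the Brunn-Minkowski inequality
$$|A+B|^{\frac1n}\ge|A|^{\frac1n}+|B|^{\frac1n}.$$
For two balls, no finite subfamily of these translates attains the bound. How many translates are needed to come close to it? And if $A$ is not convex, how many translates by points of $A$ are needed to witness that $A+A$ exceeds the bound? We answer both questions up to constant factors. We write $\#S$ for cardinality and $\co(A)$ for the convex hull.

\begin{thm}\label{direct}
For every $\Lambda\ge1$ there is a constant $C_{n,\Lambda}$ with the following property. If $|B|^{\frac1n}\le\Lambda|A|^{\frac1n}$ and $\eps\in(0,1)$, then there is a set $S\subset B$ with $\#S\le C_{n,\Lambda}\,\eps^{-\frac{n-1}{2}}$ and
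$$|A+S|^{\frac1n}\ge|A|^{\frac1n}+(1-\eps)|B|^{\frac1n}.$$
\end{thm}

\begin{thm}\label{inverse}
There are constants $C_n,\Delta_n>0$ with the following property. If $0<\delta\le\Delta_n$ and $|\frac{A+S}{2}|\le(1+\delta)|A|$ for every $S\subset A$ with $\#S\le C_n\delta^{-\frac{n-1}{2}}$, then
$$|\co(A)\setminus A|\le C_n\delta|A|.$$
\end{thm}

Some bound on $|B|/|A|$ is necessary in Theorem~\ref{direct}, since $|A+S|\le\#S\cdot|A|$. Our proof of Theorem~\ref{inverse} also gives sharp stability when an arbitrary small set of sums is discarded.

\begin{cor}\label{removal}
Let $\delta,\eta>0$, and let $U$ be measurable with $|U|\le(1+\delta)|A|$. Suppose the pairs $(a,b)\in A\times A$ with $\frac{a+b}{2}\notin U$ have measure at most $\eta|A|^2$. Then there is a convex set $Q$ with
$$|A\mathbin{\triangle}Q|\le C_n\big(\delta+\eta^{\frac{2}{n+3}}\big)|A|.$$
\end{cor}

All of these exponents are optimal, by Examples~\ref{ball} and~\ref{shell}.

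The study of sumsets with few translates was begun by Bollob\'as, Leader and Tiba \cite{BLT}. They showed that on the line three translates attain the exact bound $|A|+|B|$ when $|A|\ge|B|$, and they proved few-translate forms of the Cauchy-Davenport theorem and of Freiman's $3k-4$ theorem \cite{BLT,BLT3k}. Fox, Luo, Pham and Zhou \cite{FLPZ} and Jing and Mudgal \cite{JM} obtained further results, including discrete ones in higher dimensions.

The work closest to Theorem~\ref{direct} is that of Balister, Bollob\'as, Leader and Tiba \cite{BBLT}. They showed that when $S$ consists of $k$ uniformly random points of $B$, the expectation of $|A+S|$ is least for balls, and deduced that it reaches the Brunn-Minkowski bound up to a relative error $O(k^{-2/(n+1)})$. This gives $\#S=O(\eps^{-(n+1)/2})$ for a fixed ratio of volumes. Uniform sampling can do no better, and we know of no better earlier bound for any other choice of $S$. The exponent $\frac{n-1}{2}$ is the one familiar from approximating a convex body by inscribed polytopes \cite{Macbeath}, but in Theorem~\ref{direct} neither set has any convexity or regularity.

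For the full sumset, qualitative stability is due to Christ \cite{Christ} and polynomial bounds to Figalli and Jerison \cite{FJ}. The linear bound was proved in all dimensions by van Hintum, Spink and Tiba \cite{HST} for equal sets, and by Figalli, van Hintum and Tiba \cite{FHT} for distinct sets. Theorem~\ref{inverse} reaches the conclusion of \cite{HST} for midpoints, apart from the value of the constant, from a weaker hypothesis.

Qualitative forms of Theorem~\ref{inverse} and Corollary~\ref{removal} can be deduced from a theorem of Shao \cite{Shao}, and Shao and Xu \cite{SX} proved an analogue of Corollary~\ref{removal} in $\Z$ with error $\eta^{1/2}$. We are not aware of earlier sharp bounds in any dimension $n\ge2$. With $U=A$, Corollary~\ref{removal} says that a set at relative distance $\eps$ from every convex set fails a random midpoint test with probability at least $c_n\eps^{(n+3)/2}$. Such tests are known to deteriorate exponentially with the dimension \cite{RV,BB}; here the dimension is fixed.

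\subsection{Main theorem on stability}
Theorem~\ref{inverse} and Corollary~\ref{removal} both follow from the next statement, in which each translate is allowed to protrude slightly from a fixed set.

\begin{thm}\label{main}
There are constants $C_n,\Delta_n>0$ with the following property. Let $0<\delta\le\Delta_n$, and let $U$ be a measurable set with $|U|\le(1+\delta)|A|$ and
$$\Big|\frac{a+A}{2}\setminus U\Big|\le\delta^{\frac{n+1}{2}}|A|\qquad\text{for every }a\in A.$$
Then $|\co(A)\setminus A|\le C_n\delta|A|$.
\end{thm}

In the examples, $c$ denotes positive constants depending only on $n$.

\begin{exmp}\label{ball}
Let $A$ be the unit ball, $B=tA$, and $S\subset B$ with $\#S\le k$. At least half of all unit vectors $w$ make an angle at least $\varphi=ck^{-1/(n-1)}$ with every nonzero point of $S$. In such a direction $w$, the set $A+S$ extends no further than $1+t\cos\varphi$. Hence
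$$|A+S|^{\frac1n}\le|A|^{\frac1n}+\big(1-ck^{-\frac{2}{n-1}}\big)|B|^{\frac1n},$$
so Theorem~\ref{direct} is sharp for every ratio of volumes.

Now take $t=1$ and remove from $A$ a concentric ball of volume $ck^{-2/(n-1)}$, with $c$ small. The resulting set $A'$ has $|\frac{A'+S}{2}|\le|A'|$ for all $S\subset A'$ with $\#S\le k$. So the number of translates in Theorem~\ref{inverse} has the optimal order. Removing a ball of volume $c\delta$ instead shows that the conclusions cannot be better than linear in $\delta$.
\end{exmp}

\begin{exmp}\label{shell}
For small $h$ let $A=U=\{\|x\|_2\le1\}\cup\{1+h\le\|x\|_2\le1+2h\}$. A convex set meets each ray from the origin in an interval, so it differs from $A$ in volume at least $ch$. The gap in $A$ has volume $O(h)$, and each point $z$ of the gap has $|A\cap(2z-A)|=O(h^{(n+1)/2})$. Thus we may take $\eta=O(h^{(n+3)/2})$, and the exponent of $\eta$ in Corollary~\ref{removal} is optimal.
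\end{exmp}

\subsection{Outline}

\subsubsection{Reduction to down-sets}
Every compact $J\subset\R$ carries a random subset of bounded size which attains the one-dimensional Brunn-Minkowski bound exactly, in expectation, against every set not much smaller than $J$. This lets us compress $A$ and $B$ in each coordinate, at the cost of a constant factor in the number of translates and a truncation of the addition.

\subsubsection{A randomly shifted grid}
After compression, the boundaries of $A$ and $B$ are Lipschitz graphs. We take the boundary points of $B$ over a randomly shifted grid of mesh about $r$. Moving one summand to the grid and the other by the opposite amount preserves their sum, so on average we add smoothed copies of $A$ and $B$. Smoothing costs only $O(r^2)$ in volume, while the grid has $O(r^{1-n})$ points. This proves Theorem~\ref{direct}.

\subsubsection{Holes grow}
For Theorem~\ref{main} we consider the Macbeath regions of $\co(A)$ in which a fixed proportion is missing from $A$. Unless such a region is tiny or $U\setminus A$ is substantial nearby, it lies close to the boundary inside a bounded dilate of a much larger region of the same kind. This boundary layer is small, so these regions account for at most half of the total volume $\Sigma$ of all the regions, and their contribution can be absorbed. Absorption by means of a boundary region of small volume is a device used in \cite{HST}.

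\subsubsection{Combining the estimates}
The previous step gives $\Sigma=O(|U\setminus A|+\delta|A|)$. On the other hand, applying Theorem~\ref{direct} in disjoint convex cells bounds $|U\setminus A|$ by an arbitrarily small multiple of $\Sigma$ plus $O(\delta|A|)$. Hence $\Sigma=O(\delta|A|)$, and the theorem follows.

\section{Initial reductions}

\begin{proof}[Proof that Theorems~\ref{direct} and~\ref{main} imply Theorem~\ref{inverse}]
Theorem~\ref{direct} gives $S\subset A$ of size $O(\delta^{-(n-1)/2})$ with $|\frac{A+S}{2}|\ge(1-\delta)|A|$. As long as possible, add to $S$ a point of $A$ which increases $|\frac{A+S}{2}|$ by more than $\delta^{(n+1)/2}|A|$. By hypothesis this happens at most $2\delta^{-(n-1)/2}$ times. When it stops, Theorem~\ref{main} applies with $U=\frac{A+S}{2}$.
\end{proof}

\begin{proof}[Proof that Theorem~\ref{main} implies Corollary~\ref{removal}]
Put $\sigma=\delta+\eta^{2/(n+3)}$. We may assume that $\sigma$ is small, as otherwise $Q=\emptyset$ works. Let $A'$ be the set of $a\in A$ with $|\frac{a+A}{2}\setminus U|\le\sigma^{(n+1)/2}|A|$. By Markov's inequality $|A\setminus A'|\le\sigma|A|$. Apply Theorem~\ref{main} to $A'$ and $U$ with $4\sigma$ in place of $\delta$, and take $Q=\co(A')$.
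\end{proof}

We turn to Theorem~\ref{direct}. In its proof, implicit constants depend only on $n$ and $\Lambda$. Fix $t\in(0,\Lambda]$ and set
$$G=n(1+\Lambda)^{n-1},\qquad K=nG,\qquad\text{so that}\qquad(1+t)^n\le1+Gt,\quad K\ge2G.$$
Inequalities, minima and positive parts of vectors are taken coordinatewise. A \emph{down-set} is a nonempty compact set $X\subset\R_+^m=[0,\infty)^m$ such that $0\le x'\le x\in X$ implies $x'\in X$. For $x,y\in\R^m_+$ define the \emph{truncated sum}
$$x\oplus y=x+t\min(y,Kx).$$
For fixed $y$, the map $x\mapsto x\oplus y$ is an increasing homeomorphism of $\R_+$ in each coordinate, so it takes down-sets to down-sets.

\begin{thm}\label{down}
Let $A,B\subset\R^n_+$ be down-sets of equal volume, and let $0<r\le1$. There is a set $Y\subset B$ with $\#Y=O(r^{1-n})$ and
$$|A\oplus Y|\ge\big((1+t)^n-O(tr^2)\big)|A|.$$
\end{thm}

The reduction to Theorem~\ref{down} rests on the following lemma. What matters is that there is no error term and that the law of $T$ does not depend on $I$. The case $|I|\ge|J|$ is essentially the three-translate theorem of \cite{BLT}, and the residue counting in \eqref{residue} and in Case 1 is taken from there.

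\begin{lem}\label{line}
For every $\kappa\ge1$ there is an $N$ such that every nonempty compact $J\subset\R$ has a random subset $T$, with $\#T\le N$, satisfying
$$\E|I+T|\ge|I|+\min(|J|,\kappa|I|)\qquad\text{for all compact }I\subset\R.$$
\end{lem}

\begin{proof}
If $|J|=0$, any single point works. So assume that $|J|=1$, $\min J=0$ and $\max J=L=1+\lambda$, and that $\kappa$ is an integer. Put $p=\frac1{4\kappa}$ and $q=16\kappa$. Choose $m\ge2$ with $2(1-\frac p2)^{m-1}\le\frac p4$, put $c=\frac{1}{50m^2q^2}$, and finally take $m'\ge2\kappa$ large in terms of $p$ and $c$.

Let $h=L/q$, let $\xi_1,\dots,\xi_m$ be independent and uniform in $[0,h]$, and set
$$P_j=\xi_j+\{0,h,\dots,L-h\},\qquad P=\{0,L\}\cup P_1\cup\dots\cup P_m.$$
Our set $T$ consists of $P\cap J$ together with $m'$ independent uniform points $t_1,\dots,t_{m'}$ of $J$.

Let $\pi\colon\R\to\R/L\Z$ be the projection. A class modulo $L$ which meets $I$ contains more points of $I+\{0,L\}$ than of $I$. Therefore
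\begin{equation}\label{residue}
|I+T|\ge|I|+|\pi(I+T)|.
\end{equation}

\emph{Case 1: $|\pi(I)|\le p$.} For $j\le2\kappa$, the projection of $I+\{0,t_1,\dots,t_{j-1}\}$ has measure at most $\frac12$. For each $x\in I$, the point $\pi(x+t_j)$ avoids it with probability at least $\frac12$. So each of these $t_j$ adds at least $\frac12|I|$ in expectation, and $\E|I+T|\ge(1+\kappa)|I|$.

In the remaining cases $|I|\ge|\pi(I)|>p$, and we show that $\E|I+T|\ge|I|+1$.

\emph{Case 2: $\lambda>c$.} We use Pollard's inequality on the circle $\R/L\Z$ (see \cite{Pollard,Tao}): for measurable $X,Y$ and $0\le s\le\min(|X|,|Y|)$,
$$\int\min(1_X*1_Y,s)\ge s\min(|X|+|Y|-s,L).$$
Take $X=\pi(I)$, $Y=\pi(J)$ and $s=p/2$. A point at which $1_X*1_Y=\rho$ lies in $\pi(I+T)$ with probability at least $1-e^{-m'\rho}\ge(1-e^{-m's})\min(\rho,s)/s$. Hence
$$\E|\pi(I+T)|\ge(1-e^{-m's})\big(1+\min(\tfrac p2,c)\big)\ge1,$$
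and \eqref{residue} finishes this case.

\emph{Case 3: $\lambda\le c$.} Here $L\le2$ and $h\le\frac12|I|$. For $\theta\in\R/h\Z$ let $\mu(\theta)$ be the number of points of $I$ in the class $\theta$. Let $\omega$ be the proportion of classes with $\mu(\theta)=0$, so that $\omega\le1-|\pi(I)|/L\le1-\frac p2$.

If $\mu(\theta-\xi_j)>0$ for some $j$, then $I+P_j$ meets all $q$ classes modulo $L$ inside $\theta$. As in \eqref{residue}, the set $I+P$ then has at least $\mu(\theta)+q$ points in $\theta$. Also, if $\mu(\theta-\xi_1)>0$, then $I+P_1$ has at least $\mu(\theta-\xi_1)+q-1$ points in $\theta$. So in all cases the number of points of $I+P$ in $\theta$ is at least
$$\mu(\theta)+q\cdot1_{\{\max_j\mu(\theta-\xi_j)>0\}}+\big(\mu(\theta-\xi_1)-1\big)\cdot1_{\{\mu(\theta)=0\}}.$$
Integrating over $\theta$ and using the choice of $m$, we get
$$\E|I+P|\ge|I|+L(1-\omega^m)+\omega(|I|-h)\ge|I|+L+\tfrac14\omega|I|.$$

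The expected number of points of $P_j$ outside $J$ is $\lambda/h\le q\lambda$. Passing from $P$ to $P\cap J$ therefore costs at most $mq\lambda|I|$ in expectation, and we are done if $\omega\ge4mq\lambda$. Otherwise, a given point of $\R/L\Z$ is missed by $\pi(I+(P_j\cap J))$ with probability at most $\omega+q\lambda\le5mq\lambda$, independently for $j=1,2$. Then
$$\E|\pi(I+T)|\ge1+\lambda-2(5mq\lambda)^2\ge1,$$
and we conclude by \eqref{residue}.
\end{proof}

We now use compressions, as in \cite{BL}. A fibrewise argument of a similar kind, for uniformly random translates, appears in \cite{BBLT}.

\begin{proof}[Proof that Theorem~\ref{down} implies Theorem~\ref{direct}]
Write the second set as $tB$, where $|B|=|A|$ and $t\le\Lambda$. For compact $A,B$ we will find $S\subset B$ of size $O(\eps^{-(n-1)/2})$ with $|A+tS|\ge((1+t)^n-\eps t)|A|$. This is strictly larger than $(1+(1-\eps)t)^n|A|$, so the general case follows by passing to compact subsets of equal volume.

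Let $A^0=A$. Obtain $A^i$ from $A^{i-1}$ by replacing each nonempty fibre $I$ in the $i$th coordinate direction with $[0,|I|]$, and define $B^i$ likewise. These operations preserve volume and compactness, and $A^n,B^n$ are down-sets. Let $x\oplus_iy$ agree with $x\oplus y$ in the first $i$ coordinates and with $x+ty$ in the others. Let $N$ be given by Lemma~\ref{line} with $\kappa=K\Lambda$. We claim that for every finite $Y\subset B^i$ there is $Y'\subset B^{i-1}$ with
$$\#Y'\le N\cdot\#Y\qquad\text{and}\qquad|A^{i-1}\oplus_{i-1}Y'|\ge|A^i\oplus_iY|.$$

For $y\in Y$, let $J_y$ be the fibre of $B^{i-1}$ on the line through $y$ in direction $i$, so that $y_i\le|J_y|$. Let $tT_y$ be the random subset of $tJ_y$ from Lemma~\ref{line}. Let $Y'$ be the union of the sets $T_y$, each placed on its own line.

Consider a line in direction $i$ which meets $A^i\oplus_iY$. The intersection is a finite union of intervals starting at $0$. It therefore equals $[0,|I|+t\min(y_i,K|I|)]$ for a single $y\in Y$ and a single fibre $I$ of $A^{i-1}$. On the same line, $A^{i-1}\oplus_{i-1}Y'$ contains $I+tT_y$, whose expected length is at least $|I|+t\min(y_i,K|I|)$. Integrating over lines gives the claim in expectation, and hence for some outcome.

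Start from the set $Y\subset B^n$ given by Theorem~\ref{down}, with $r$ a small constant multiple of $\sqrt\eps$, and apply the claim $n$ times.
\end{proof}

\section{Setup and auxiliary lemmas}

\subsection{Down-sets}
For a down-set $X$ let $\ell_i(X)=\max_{x\in X}x_i$. We call the points $\ell_i(X)e_i\in X$ its \emph{axis points}.

\begin{lem}\label{axis}
Let $1\le m\le n$, and let $A,B\subset\R^m_+$ be down-sets with $\prod_i\ell_i(B)>K^m|A|$. Then $|A\oplus y|\ge(1+t)^n|A|$ for some axis point $y$ of $B$.
\end{lem}

\begin{proof}
The point $\frac1K(\ell_1(B),\dots,\ell_m(B))$ is not in $A$, since the box below it is too large. So for some $i$, at least a proportion $\frac1m$ of $A$ satisfies $x_i<\ell_i(B)/K$. The map $x\mapsto x\oplus\ell_i(B)e_i$ has Jacobian $1+Kt$ on this part and at least $1$ elsewhere. Finally, $1+Kt/m\ge1+Gt\ge(1+t)^n$.
\end{proof}

For down-sets $A,B\subset\R^m_+$ let
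$$Z(A,B)=\{x+ty: x\in A,\ y\in B,\ y\le Gx\}.$$
This is a down-set, because we may scale $x_i$ and $y_i$ by a common factor in $[0,1]$. The next lemma truncates the classical proof of the Brunn-Minkowski inequality by monotone transport (see e.g.\ \cite{HM}).

\begin{lem}\label{transport}
For down-sets $A,B\subset\R^m_+$ we have
$$|Z(A,B)|\ge\min\Big\{\big(|A|^{\frac1m}+t|B|^{\frac1m}\big)^m,\ (1+Gt)|A|\Big\}.$$
\end{lem}

\begin{proof}
We induct on $m$, the case $m=1$ being clear. Since $Z(A,B)\supset A$, we may assume $|A|,|B|>0$. Put $\rho=|B|/|A|$. Let $A_s,B_s$ be the slices with first coordinate $s$, and let $f(s),g(s)$ be their volumes, which are non-increasing in $s$.

For $0\le s<a:=\sup\{f>0\}$ define $T(s)$ by $\int_0^{T(s)}g=\rho\int_0^sf$. Then $T$ is increasing and locally bi-Lipschitz, and $g(T)T'=\rho f$ almost everywhere. Let
$$\widetilde T(s)=\int_0^s\min(T',G)\le\min(T(s),Gs).$$
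The slice of $Z(A,B)$ at $s+t\widetilde T(s)$ contains $Z(A_s,B_{T(s)})$. By induction,
$$|Z(A,B)|\ge\int_0^a\big(1+t\min(T',G)\big)\min\Big\{\big(1+t(\rho/T')^{\frac1{m-1}}\big)^{m-1},\,1+Gt\Big\}f\,ds.$$
Where either minimum equals its second argument, the integrand is at least $(1+Gt)f$. Elsewhere it is at least $(1+t\rho^{1/m})^mf$, by H\"older's inequality.
\end{proof}

\subsection{Macbeath regions}
For the rest of this section, implicit constants depend only on $n$ unless indicated. For a convex body $P\subset\R^n$ and $z\in P$ put
$$M(z)=(P-z)\cap(z-P),\qquad M^\lambda(z)=z+\lambda M(z),\qquad u(z)=u_P(z)=|M(z)|.$$
A \emph{cap} is the intersection of $P$ with a closed half-space. We use two standard facts. A convex body $D$ with centroid $x$ satisfies
\begin{equation}\label{centroid}
-\tfrac1n(D-x)\subset D-x,
\end{equation}
and origin-symmetric convex bodies $E\subset F$ satisfy
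\begin{equation}\label{engulf}
F\subset n\tfrac{|F|}{|E|}\,E.
\end{equation}
(For the latter, a convex body has volume between $\frac1n$ and $1$ times the product of its longest chord in a given direction and the volume of its projection along that direction.)

The properties below are also standard \cite{ELR,BaLa}; we include the short proofs.

\begin{lem}\label{mac}
Let $z$ be an interior point of $P$.
\begin{enumerate}
\item[(a)] If $x\in P\cap M^\lambda(z)$, then $M(x)\subset(1+\lambda)M(z)$. If also $\lambda<1$, then $(1-\lambda)M(z)\subset M(x)$.
\item[(b)] If $x$ is an interior point and $M^{1/2}(x)$ meets $M^{1/2}(z)$, then $M(x)\subset3M(z)$ and $x\in M^2(z)$.
\item[(c)] The set $P\cap M^2(z)$ lies in a cap of volume at most $(3n)^nu(z)$.
\item[(d)] For all $w>0$ we have $|\{x\in P:u(x)\le w\}|=O\big(w^{\frac2{n+1}}|P|^{\frac{n-1}{n+1}}\big)$.
\end{enumerate}
\end{lem}

\begin{proof}
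(a) Write $x=z+\lambda y$ with $y\in M(z)$. The inclusions follow by convexity from $z=\frac{x+\lambda(z-y)}{1+\lambda}$ and $x=(1-\lambda)z+\lambda(z+y)$.

(b) At a common point $y$, part (a) gives $\frac12M(x)\subset M(y)\subset\frac32M(z)$. Then $x-z\in\frac12M(x)+\frac12M(z)\subset2M(z)$.

(c) The function $u^{1/n}$ is concave on $P$ by the Brunn-Minkowski inequality. So $\{u>3^nu(z)\}$ is an open convex set, and by (a) it misses $P\cap M^2(z)$. By separation, $P\cap M^2(z)$ lies in a cap $F$ on which $u\le3^nu(z)$. At the centroid of $F$ we have $u\ge n^{-n}|F|$, by \eqref{centroid}.

(d) We have $u(x)=1_P*1_P(2x)$. For given $|P|$, the integral $\int u$ is fixed, and $\int(u-2w)^+$ is largest for a ball by the Riesz rearrangement inequality. Hence $\int_P(2w-u)^+$ is also largest for a ball. This integral lies between $w|\{x\in P:u\le w\}|$ and $2w|\{x\in P:u\le2w\}|$. It remains to note that for the unit ball $u(x)$ is comparable to $(1-\|x\|_2)^{(n+1)/2}$.
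\end{proof}

The next lemma will produce a large hole from a small one.

\begin{lem}\label{grow}
Let $z$ be an interior point of $P$, let $N\ge2$ and $\beta>0$, and let $H$ be a closed half-space with $P\cap H\not\subset M^N(z)$ and $|H\cap M^1(z)|\ge\beta u(z)$. Let $x$ be the centroid of $D=P\cap H\cap M^N(z)$. Then
$$|D|\ge\tfrac16\,2^{-n}\beta Nu(z),\qquad|D\cap M^1(x)|\ge n^{-n}|D|,\qquad u(x)\le2(3n+3)^n|D|.$$
Moreover $M^1(z)\subset M^C(x)$, where $C$ depends only on $n$ and $\beta$.
\end{lem}

\begin{proof}
Take $z=0$, let $\|\cdot\|$ be the norm with unit ball $M(z)$, and put $D_0=H\cap M^1(z)\subset D$. By convexity $D$ contains a point $p$ with $\|p\|=N$. The sets $(1-s)D_0+sp$, for $s\in\frac3N\Z\cap[0,\frac12]$, are disjoint subsets of $D$. There are at least $N/6$ of them, each of volume at least $2^{-n}|D_0|$, which gives the first inequality.

By \eqref{centroid} we have $\frac1n(D-x)\subset M(x)$, which gives the second.

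For $y\in D_0$ we have $x+\frac1n(x-y)\in D$, so $\|x\|\le\frac{nN+1}{n+1}=N-\frac{N-1}{n+1}$. By Lemma~\ref{mac}(a), $M(x)\subset(N+1)M(z)$. Hence $x+\frac1{3n+3}M(x)$ lies in $P\cap M^N(z)$. At least half of this symmetric set lies in $H$, which gives the third inequality.

Finally, \eqref{engulf} applied to $D_0-D_0\subset2M(z)$ gives $M(z)\subset C'(D-D)\subset2nC'M(x)$ with $C'=C'(n,\beta)$. As $M^1(z)$ meets $D\subset M^n(x)$, the last assertion follows.
\end{proof}

\subsection{Qualitative stability}
We need two published results. From the second we use only the qualitative content, which goes back to \cite{Christ}.

\begin{thm}[Shao \cite{Shao}]\label{shao}
For all $\eps,\kappa>0$ there is $\eta>0$ with the following property. Let $X,W$ be finite subsets of an abelian group with $\#W\le\kappa\#X$, and suppose $x+y\in W$ for all but $\eta(\#X)^2$ pairs $(x,y)\in X^2$. Then there are $X_1,X_2\subset X$, each of size at least $(1-\eps)\#X$, with $\#(X_1+X_2)\le\#W+\eps\#X$.
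\end{thm}

\begin{thm}[van Hintum, Spink and Tiba \cite{HST}]\label{hst}
There are $C_n,d_n>0$ such that every $X\subset\R^n$ of positive measure with $|\frac{X+X}2\setminus X|\le d_n|X|$ satisfies $|\co(X)\setminus X|\le C_n|\frac{X+X}2\setminus X|$.
\end{thm}

\begin{lem}\label{qual}
For every $\theta>0$ there is $\eta=\eta(\theta)>0$, depending also on $n$, with the following property. Let $X,W\subset\R^n$ be measurable with $0<|X|<\infty$ and $|W|\le(1+\eta)|X|$, and suppose $|\frac{x+X}2\setminus W|\le\eta|X|$ for all $x\in X$. Then
$$|X\setminus W|\le\theta|X|\qquad\text{and}\qquad|\co(X)\setminus X|\le\theta|X|.$$
\end{lem}

\begin{proof}
Let $|X|=1$, and write $o(1)$ for quantities tending to $0$ with $\eta$, uniformly in $X$ and $W$. Approximate $X$ and $2W$ to within measure $\eta$ by finite unions of boxes. Intersect these with a sufficiently fine lattice $s\Z^n$ to obtain finite sets $\hat X,\hat W$. Then $s^n\#\hat X=1+o(1)$ and $s^n\#\hat W\le2^n+o(1)$, and all but a proportion $o(1)$ of the pairs from $\hat X$ have their sum in $\hat W$.

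Take $\hat X_1,\hat X_2$ from Theorem~\ref{shao}, and put
$$X_0=\big\{x\in\hat X_2:x+\{0,s\}^n\subset\hat X_1\big\}+[0,s)^n.$$
Then $|X_0\mathbin\triangle X|=o(1)$. The set $X_0+X_0$ lies in $\hat X_1+\hat X_2+[0,s)^n$, so it has volume at most $2^n+o(1)$. By Theorem~\ref{hst}, the closed convex hull $Q$ of $X_0$ satisfies $|Q\mathbin\triangle X|=o(1)$.

The pairs in $Q\times Q$ with midpoint outside $W$ now have measure $2^n\int_{Q\setminus W}u_Q=o(1)$. By Lemma~\ref{mac}(d), this forces $|Q\setminus W|=o(1)$. Hence $|X\setminus W|=o(1)$ and $|W\setminus Q|=o(1)$. It follows that $|\frac{x+Q}2\setminus Q|=o(1)$, uniformly for $x\in X$.

Put the centroid of $Q$ at the origin, and suppose $x\notin(1+\gamma)Q$ with $0<\gamma\le1$. There is a linear functional $\ell$ with $\max_Q\ell=1$ and $\ell(x)>1+\gamma$. By \eqref{centroid} we have $\ell\ge-n$ on $Q$, so the cap $Q\cap\{\ell\ge1-\gamma\}$ contains a translate of $\frac\gamma{n+1}Q$. For every $y$ in this cap, $\frac{x+y}2\notin Q$. Thus $|\frac{x+Q}2\setminus Q|\ge(\frac{\gamma}{2n+2})^n|Q|$. We conclude that $X\subset(1+o(1))Q$, and so $|\co(X)\setminus X|=o(1)$.
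\end{proof}

\section{Proof of Theorem~\ref{down}}

We may assume that $r$ is small in terms of $n$ and $\Lambda$, as otherwise $Y=\{0\}$ works. We first cut off the parts of $A$ which are too elongated compared with $B$.

\begin{claim}\label{bounded}
We may assume that $A\subset[0,L]^n$, $B\subset[0,1]^n$ and $|A|\ge K^{-n}$, where $L=2K^{n-1}$.
\end{claim}

\begin{proof}
Let $V=|A|=|B|$. There is nothing to prove whenever this volume is $0$. Fix a coordinate $i$, and let $f(s),g(s)$ be the volumes of the slices $A_s,B_s$ on which the $i$th coordinate is $s$. For $w\in[0,V]$ let $\alpha(w),\beta(w)$ be the least nonnegative numbers with $\int_0^{\alpha(w)}f=w=\int_0^{\beta(w)}g$. Both functions are continuous.

Choose $w$ maximizing $L\beta(w)-\alpha(w)$, and put $a=\alpha(w)$, $b=\beta(w)$. Comparing with $w=0$ gives $a\le Lb$. If $w<V$, the right derivatives of $\alpha,\beta$ at $w$ are $1/f(a+)$ and $1/g(b+)$, so $g(b)\ge Lf(s)$ for all $s>a$. Therefore Lemma~\ref{axis}, with $m=n-1$, applies to $A_s$ and $B_b$ whenever $s>a$ and $f(s)>0$.

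Let $Y_0\subset B$ consist of the $n-1$ axis points of the slice $B_b$. As $s\mapsto s\oplus b$ has slope at least $1$, we obtain
$$\big|(A\oplus Y_0)\cap\{z_i>a\oplus b\}\big|\ge(1+t)^n(V-w).$$
The down-sets $A'=A\cap\{x_i\le a\}$ and $B'=B\cap\{y_i\le b\}$ both have volume $w$, and $A'\oplus B'\subset\{z_i\le a\oplus b\}$. So it suffices to prove the theorem for $A'$ and $B'$, which satisfy $\ell_i(A')\le L\ell_i(B')$.

This cut leaves $\ell_j$ unchanged for $j\ne i$. After making it in every coordinate, we have $\ell_i(A)\le L\ell_i(B)$ for all $i$. By Lemma~\ref{axis}, either a single point proves the theorem, or $\prod_i\ell_i(B)\le K^n|A|$. In the second case, rescale the coordinates so that every $\ell_i(B)=1$. This rescaling commutes with $\oplus$.
\end{proof}

Let $\one=(1,\dots,1)$ and $H=\R^{n-1}\times\{0\}$, and let $\|\cdot\|$ be the maximum norm. We compute volumes by writing points as $w+s\one$ with $w\in H$, and we measure length along the line $w+\R\one$ by the parameter $s$. For a down-set $X$ and $p\in\R^n$ let
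$$d_X(p)=\max_{x\in X}\min_i(x_i-p_i).$$
This function is non-increasing and $1$-Lipschitz, and $d_X(p+s\one)=d_X(p)-s$. We have $d_X(p)\ge0$ if and only if $p^+\in X$.

With $h$ uniform in $[-r,r]^{n-1}\times\{0\}$, define
$$\bar d_A(p)=\E\,d_A(p-th),\qquad\bar d_B(p)=\E\,d_B(p+h),$$
and let $\bar A=\{p\ge0:\bar d_A(p)\ge0\}$ and $\bar B=\{p\ge0:\bar d_B(p)\ge0\}$. These sets lie in $[0,L+1]^n$ and $[0,2]^n$ respectively. They are nonempty by the next claim, so they are down-sets.

\begin{claim}\label{smooth}
We have $|\bar A|\ge|A|-O(t^2r^2)$ and $|\bar B|\ge|B|-O(r^2)$.
\end{claim}

\begin{proof}
We treat $B$; the proof for $A$ is the same with $tr$ in place of $r$. For $w\in H$ let $\phi(w)=d_B(w)+\min_iw_i$, a $2$-Lipschitz function. The line $w+\R\one$ meets $B$ in length $\phi(w)^+$. It meets $\bar B$ in length $(\bar d_B(w)+\min_iw_i)^+$, which is at least $(\E\phi(w+h))^+$ by concavity of the minimum. Therefore
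$$|B|-|\bar B|\le\int_H\Big(\E\big[\phi(w+h)^+\big]-\big(\E\phi(w+h)\big)^+\Big)dw.$$

The integrand is $O(r)$, and it vanishes unless $w$ is within distance $r$ of the boundary of $\{\phi\ge0\}$. This set is the projection of $B$ to $H$ along $\one$, which is the union of the projections of the faces $B\cap\{y_i=0\}$. Each of these is the image of a down-set in $[0,L]^{n-1}$ under a fixed linear isomorphism. The boundary of such a down-set meets $O(1)$ cubes in each diagonal chain of a grid of mesh $r$, and so $O(r^{2-n})$ cubes in all. Thus the integrand is supported on a set of measure $O(r)$.
\end{proof}

Let $Z=Z(\bar A,\bar B)$. By Lemma~\ref{transport} and Claims~\ref{bounded} and~\ref{smooth},
\begin{equation}\label{Zbig}
|Z|\ge(1+t)^n|A|-O(tr^2).
\end{equation}

We now choose $Y$. Let $\Gamma$ be a uniformly random translate in $H$ of $2r\Z^{n-1}\times\{0\}$, and put
$$Y_1=\big\{(w+d_B(w)\one)^+:w\in\Gamma,\ \|w\|\le3\big\}\subset B.$$
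Let $Y_2$ consist of the largest point of $B$ on each axis-parallel line which meets both $r\Z^n$ and $B$. Then $Y=Y_1\cup Y_2$ has $O(r^{1-n})$ points, and $U=A\oplus Y$ is a down-set.

Fix $z=x+ty\in Z$, where $x\in\bar A$, $y\in\bar B$ and $y\le Gx$. Almost surely there is a unique $h\in[-r,r]^{n-1}\times\{0\}$ such that $y+h\in w+\R\one$ for some $w\in\Gamma$. This $h$ is uniformly distributed, and $\|w\|\le3$. Put
$$x'=x-th+\big(d_A(x-th)-\bar d_A(x)\big)\one,\qquad y'=y+h+\big(d_B(y+h)-\bar d_B(y)\big)\one.$$
Then $d_A(x')=\bar d_A(x)\ge0$, so $(x')^+\in A$. Also $y'\le w+d_B(w)\one$, so $y'$ lies below a point of $Y_1$. Finally,
\begin{equation}\label{perturb}
\E x'=x,\qquad\E y'=y,\qquad\|x'-x\|\le3tr,\qquad\|y'-y\|\le3r,
\end{equation}
and $x'+ty'=z+\zeta\one$ for a random number $\zeta$ with $\E\zeta=0$.

\begin{claim}\label{bulk}
There is $R=O(1)$ such that $\E\,d_U(z)\ge0$ for all $z\in Z$ with $\min_iz_i\ge Rr$.
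\end{claim}

\begin{proof}
Since $z\le(1+G\Lambda)x$, for large $R$ we have $x_i\ge(3+6t)r$ for all $i$. Then $x'\ge0$ and
$$y'\le Gx+3r\one\le2G(x-3tr\one)\le Kx'.$$
If $\hat y\in Y_1$ lies above $y'$, it follows that $x'\oplus\hat y\ge x'+ty'=z+\zeta\one$. Hence $d_U(z)\ge\zeta$.
\end{proof}

\begin{claim}\label{walls}
For every outcome of $\Gamma$ we have $|(Z\setminus U)\cap\{\min_iz_i<Rr\}|=O(tr^2)$.
\end{claim}

\begin{proof}
Fix $i$ and put $\one_i=\one-e_i$. Let $z=x+ty\in Z$ be as above. By \eqref{perturb}, some value of $x'$ has $x'_i\ge x_i$, so $\hat x=(x-3tr\one_i)^+\in A$. Similarly $(y-3r\one_i)^+\in B$. Rounding the coordinates other than the $i$th down to multiples of $r$, we find $\hat y\in Y_2$ with $\hat y\ge y-4r\one_i$. As $y\le Kx$, we obtain
$$\hat x\oplus\hat y\ge z-\sigma\one_i,\qquad\text{where }\sigma=(7+3Kt)tr.$$

So each slice of $U$ with fixed $i$th coordinate contains the nonnegative part of the corresponding slice of $Z-\sigma\one_i$. That part lies in the slice of $Z$, and omits only volume $O(\sigma)$ from it, since $Z$ is a bounded down-set. Integrate over $0\le z_i<Rr$ and sum over $i$.
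\end{proof}

\begin{proof}[Proof of Theorem~\ref{down}]
Consider a line parallel to $\one$ which meets $Z$, and let $z$ be its largest point in $Z$. The line meets $Z$ in length $\min_iz_i$, and $U$ in length $(\min_iz_i+d_U(z))^+$. If $\min_iz_i\ge Rr$, the second length is at least the first in expectation, by Claim~\ref{bulk}. All other lines meet $Z$ only within $\{\min_iz_i<Rr\}$, where Claim~\ref{walls} applies. So $\E|U|\ge|Z|-O(tr^2)$. By \eqref{Zbig} and $|A|\ge K^{-n}$, some outcome of $Y$ is as required.
\end{proof}

This completes the proof of Theorem~\ref{direct}.

\section{Proof of Theorem~\ref{main}}

In this section implicit constants depend only on $n$ and on any subscripts. We use Theorem~\ref{direct} in the following form.

\begin{lem}\label{lower}
Let $v>0$, and let $X,W$ be measurable with $|X|<\infty$ and $|\frac{x+X}2\setminus W|\le v$ for all $x\in X$. Then $|W|\ge|X|-C_1v^{\frac2{n+1}}|X|^{\frac{n-1}{n+1}}$, where $C_1$ depends only on $n$.
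\end{lem}

\begin{proof}
We may assume $v<|X|$. Take $S\subset X$ from Theorem~\ref{direct}, with both sets equal to $X$ and $\eps=(v/|X|)^{2/(n+1)}$. Then $|W|\ge|\frac{X+S}2|-v\cdot\#S\ge(1-O(\eps))|X|$.
\end{proof}

Let $A,U,\delta$ be as in Theorem~\ref{main}, with $|A|=1$, and put $v=\delta^{(n+1)/2}$. Let $P$ be the closure of $\co(A)$. By Lemma~\ref{qual}, we can make $|P\setminus A|$ smaller than any given constant by decreasing $\Delta_n$. In particular $P$ is a convex body with $|P|\le2$. Macbeath regions refer to $P$ unless indicated.

Let $\gamma=\frac14(3n(n+1))^{-n}$. Call an interior point $x$ of $P$ \emph{sparse} if $|M^1(x)\setminus A|\ge\gamma u(x)$, and \emph{dense} otherwise. Let $\mathcal Z$ be a maximal set of sparse points for which the regions $M^{1/2}(z)$ are pairwise disjoint. It is countable, and
$$\Sigma:=\sum_{z\in\mathcal Z}u(z)\le2^n|P|<\infty.$$
By maximality and Lemma~\ref{mac}(b), every sparse point lies in $M^2(z)$ for some $z\in\mathcal Z$. Since $u\le2^nu(z)$ on $M^{1/2}(z)$, Lemma~\ref{mac}(d) gives, for every $\mu>0$,
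\begin{equation}\label{small}
\sum_{z\in\mathcal Z,\ u(z)\le v/\mu}u(z)=O_\mu(\delta).
\end{equation}

\begin{claim}\label{dense}
The dense points outside $U$ have measure $O(\delta)$.
\end{claim}

\begin{proof}
The points with $u<v$ have measure $O(\delta)$ by Lemma~\ref{mac}(d). For $w=v,2v,4v,\dots$, let $E_w$ be the set of dense $x\notin U$ with $w\le u(x)<2w$. For $x\in E_w$, the points $a\in A\cap M^1(x)$ with $2x-a\in A$ have measure at least $(1-2\gamma)u(x)\ge w/2$. Each such $a$ has $x\in\frac{a+A}2\setminus U$, and $u(a)\le2^{n+1}w$ by Lemma~\ref{mac}(a). So
$$\frac w2|E_w|\le\int_{\{a\in A:\ u(a)\le2^{n+1}w\}}\Big|\frac{a+A}2\setminus U\Big|\,da=O\big(vw^{\frac2{n+1}}\big).$$
The resulting bounds on $|E_w|$ form a geometric series with sum $O(v^{2/(n+1)})=O(\delta)$.
\end{proof}

\begin{claim}\label{excess}
For every $\theta\in(0,1)$ we have $|U\setminus A|\le2(3n)^n\theta\Sigma+O_\theta(\delta)$.
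\end{claim}

\begin{proof}
Take $\eta=\eta(\theta)$ from Lemma~\ref{qual}, and choose $0<\mu\le\eta\theta$ with $C_1\mu^{2/(n+1)}\le\eta\theta^2$. Let $z_1,\dots,z_m$ be the points of $\mathcal Z$ with $u(z)>v/\mu$, and put $V_j=(3n)^nu(z_j)$, so that $v\le\mu V_j$.

By Lemma~\ref{mac}(c) there are caps $F_j\supset P\cap M^2(z_j)$ with $|F_j|\le V_j$. The cells $R_j=F_j\setminus\bigcup_{i<j}F_i$ are disjoint and convex. Let $R$ be their union. By Claim~\ref{dense} and \eqref{small},
\begin{equation}\label{outside}
|P\setminus(U\cup R)|=O_\theta(\delta).
\end{equation}

Put $X_j=A\cap R_j$ and $W_j=U\cap R_j$. By convexity, $|\frac{x+X_j}2\setminus W_j|\le v$ for all $x\in X_j$. Lemma~\ref{lower} shows that
$$s_j:=|W_j|-|X_j|+\eta\theta^2V_j\ge0.$$
We claim that $|X_j\setminus W_j|\le\theta V_j+s_j/(\eta\theta)$. This is clear if $|X_j|\le\theta V_j$ or if $s_j\ge\eta\theta V_j$. Otherwise both $|W_j|-|X_j|$ and $v$ are at most $\eta\theta V_j<\eta|X_j|$, and it follows from Lemma~\ref{qual}.

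By \eqref{outside},
$$\sum_j\big(|W_j|-|X_j|\big)\le|U|-|A|+|A\setminus(U\cup R)|=O_\theta(\delta).$$
Summing over $j$ and using \eqref{outside} once more, we get $|A\setminus U|\le2\theta\sum_jV_j+O_\theta(\delta)$. Finally, $|U\setminus A|\le|A\setminus U|+\delta$.
\end{proof}

\begin{claim}\label{absorb}
We have $\Sigma=O(|U\setminus A|+\delta)$.
\end{claim}

\begin{proof}
Let $N$ be a large constant, to be chosen in terms of $n$, and take $\eta=\eta(\frac12\gamma N^{-n})$ from Lemma~\ref{qual}. Take $\Delta_n$ so small that $|P\setminus A|<\gamma N^{-n}$. Then every sparse $z$ has $N^nu(z)<1$, so $P\not\subset M^N(z)$.

Put $Q_z=P\cap M^N(z)$, and divide $\mathcal Z$ into three classes:
\begin{itemize}
\item $\mathcal Z_1$ consists of the points with $u(z)\le v/\eta$;
\item $\mathcal Z_2$ consists of the other points with $|Q_z\cap(U\setminus A)|\ge\eta u(z)$;
\item $\mathcal Z_3$ consists of the rest.
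\end{itemize}
By \eqref{small}, the class $\mathcal Z_1$ contributes $O_N(\delta)$ to $\Sigma$.

\emph{The class $\mathcal Z_2$.} We have $u_{Q_z}\le u$ on $Q_z$, and $|Q_z|\le N^nu(z)$. By Lemma~\ref{mac}(d) for $Q_z$, there is $\mu=\mu(n,N)>0$ such that
$$Q_z'=\{x\in Q_z:u(x)\ge\mu u(z)\}$$
omits volume at most $\frac12\eta u(z)$ from $Q_z$. Hence $|Q_z'\cap(U\setminus A)|\ge\frac12\eta u(z)$ for $z\in\mathcal Z_2$.

Suppose $x\in Q_z'$. Then $M(x)\subset(N+1)M(z)$ and $u(z)\le u(x)/\mu$, so \eqref{engulf} gives $M(z)\subset\lambda M(x)$ with $\lambda=O_N(1)$. Thus $M^{1/2}(z)$ lies in $M^{(N+1)\lambda}(x)$ and has volume at least $(2N+2)^{-n}u(x)$. These regions are disjoint, so each $x$ lies in $O_N(1)$ of the sets $Q_z'$. It follows that $\mathcal Z_2$ contributes $O_N(|U\setminus A|)$.

\emph{The class $\mathcal Z_3$.} Let $z\in\mathcal Z_3$, let $X=A\cap Q_z$, and put $\beta=\frac12(\frac\gamma{4n})^n$. We first find a half-space $H$ satisfying the hypotheses of Lemma~\ref{grow} for which $D=Q_z\cap H$ has $|D\cap A|\le u(z)$. If $|X|\le u(z)$, any half-space containing $P$ will do.

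If $|X|>u(z)$, then Lemma~\ref{qual} applies to $X$ and $W=U\cap Q_z$, because $z\notin\mathcal Z_1\cup\mathcal Z_2$ and $Q_z$ is convex. It gives $|\co(X)\setminus X|\le\frac12\gamma u(z)$. As $z$ is sparse, $|M^1(z)\setminus\co(X)|\ge\frac12\gamma u(z)$. So some point $p\in M^{1-\gamma/(4n)}(z)$ lies outside the closure of $\co(X)$. Let $H$ be a closed half-space containing $p$ and disjoint from $X$. It contains at least half of $p+\frac\gamma{4n}M(z)\subset M^1(z)$, so $|H\cap M^1(z)|\ge\beta u(z)$. Since $p$ is interior to $P$, it lies in $\co(A)$, so $H$ contains a point of $A$. That point is not in $X$, and therefore lies outside $M^N(z)$. Thus $H$ is as required, with $D\cap A=\emptyset$.

Let $x$ be the centroid of $D$. For $N$ large, Lemma~\ref{grow} gives $|D\cap A|\le u(z)\le\frac12n^{-n}|D|$, and hence
$$|M^1(x)\setminus A|\ge\tfrac12n^{-n}|D|\ge\gamma u(x).$$
So $x$ is sparse, and $M^{1/2}(x)$ meets $M^{1/2}(z^*)$ for some $z^*\in\mathcal Z$. Call $z^*$ the \emph{parent} of $z$. By Lemmas~\ref{grow} and~\ref{mac}(b), there is a constant $C_2$, depending on $n$ but not on $N$, such that
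$$u(z)\le C_2N^{-1}u(z^*)\qquad\text{and}\qquad M^1(z)\subset Q^*:=P\cap M^{C_2}(z^*).$$

Now fix $z^*$. The regions $M^{1/2}(z)$ of the points with parent $z^*$ are disjoint subsets of $Q^*$, and on them $u_{Q^*}\le u\le2^nC_2N^{-1}u(z^*)$. By Lemma~\ref{mac}(d) for $Q^*$,
$$\sum_{z\text{ with parent }z^*}u(z)=O\big(N^{-\frac2{n+1}}u(z^*)\big).$$
Choose $N$ so that this is at most $\frac12u(z^*)$. Summing over $z^*$, the class $\mathcal Z_3$ contributes at most $\frac12\Sigma$.

Altogether $\Sigma\le O(\delta)+O(|U\setminus A|)+\frac12\Sigma$, and $\Sigma$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Claims~\ref{excess} and~\ref{absorb}, with $\theta$ small in terms of $n$, give $\Sigma=O(\delta)$. The sparse points have measure at most $2^n\Sigma$, so Claim~\ref{dense} gives $|P\setminus U|=O(\delta)$. Therefore
\[|\co(A)\setminus A|=|P|-|A|\le|U|-|A|+|P\setminus U|=O(\delta).\qedhere\]
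\end{proof}

\section{Sharpness of the constants}

Our exponents are optimal, but we have not tried to optimize the constants, and those in Theorem~\ref{main} inherit the weak bounds of Theorem~\ref{shao}. For random translates, balls are exactly extremal \cite{BBLT}. Theorem~\ref{direct} and Example~\ref{ball} show that for optimally chosen translates they are extremal up to a constant factor.

\begin{quest}
Let $\eps_k(A,B)=2^n-\sup|A+S|$, where $|A|=|B|=1$ and $S$ ranges over the subsets of $B$ with at most $k$ points. As $k\to\infty$, is $\sup_{A,B}\eps_k(A,B)$ asymptotic to the value for two balls?
\end{quest}

Theorem~\ref{direct} allows distinct sets, whereas Theorem~\ref{inverse} treats only equal ones. We do not know whether the linear stability theorem of \cite{FHT} for distinct sets has a form with $O(\delta^{-(n-1)/2})$ translates.

\end{document}
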